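\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\symm{\mathfrak{S}}
\def\eps{\varepsilon}
\def\NN{\mathcal{N}}
\def\Nlo{\mathcal{N}_{\mathrm{lo}}}
\def\Nhi{\mathcal{N}_{\mathrm{hi}}}
\def\LL{\mathbf{L}}
\def\tmix{t_{\mathrm{mix}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}

\title[Symmetrized shuffling operators]{Commutativity, spectral gaps and cutoff\\ for symmetrized shuffling operators}
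\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the symmetrized shuffling operators of Reiner, Saliola and Welker. There is one for each partition $\lambda$ of $n$: split a deck at random into piles of sizes $\lambda_1,\lambda_2,\ldots$, and riffle the piles together again. We prove the conjecture of these authors that, trivial cases aside, two such operators commute only if both partitions are hooks or both have two columns. We also find the exact spectral gap of every one of the operators.

We then determine their mixing times asymptotically to within a factor of $3/2$, whenever these times diverge. We prove cutoff, with an explicit location, for both commuting families, for all partitions with no part equal to $1$, and for almost all partitions of $n$. This includes $k$-random-to-random shuffling for general $k$.
\end{abstract}

\maketitle

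\section{Introduction}

Bidigare, Hanlon and Rockmore \cite{BHR} and Brown \cite{Brown} found the spectra of a large class of card shuffles by realizing them inside the algebras of left-regular bands. Brauner, Commins and Reiner \cite{BCR} showed that the $\symm_n$-invariant subalgebra for the free left-regular band is commutative, and described its eigenspaces. This subalgebra is spanned by orbit sums, which act on a deck by moving $k$ random cards to the top.

The semigroup theory no longer gives the spectrum once such a shuffle is composed with its transpose. Reiner, Saliola and Welker \cite{RSW} attached one of these \emph{symmetrized shuffling operators} to each partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_\ell)$ of $n$. Up to a positive scalar, it is the following Markov chain $K_\lambda$. Divide the cards uniformly at random into piles of sizes $\lambda_1,\ldots,\lambda_\ell$, keeping the relative order within each pile, and then interleave the piles uniformly at random. Two families have been studied closely:
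\begin{itemize}
\item the \emph{hooks} $(n-k,1^k)$, which symmetrize the orbit sums in \cite{BCR} and give \emph{$k$-random-to-random shuffling}, and
\item the \emph{two-column} partitions $(2^k,1^{n-2k})$.
\end{itemize}
The operators in each family commute with one another \cite{RSW} and, suitably scaled, have integer eigenvalues \cite{DS,Lafreniere,RSW}. We address three basic questions for arbitrary $\lambda$. Call $\lambda$ \emph{nontrivial} if it is neither $(n)$ nor $(1^n)$.

\begin{question}\label{Q1}
Which of the operators $K_\lambda$ commute?
\end{question}

\begin{question}\label{Q2}
What is the spectral gap of $K_\lambda$?
\end{question}

\begin{question}\label{Q3}
How many steps of $K_\lambda$ are needed to mix the deck?
\end{question}

An answer to Question~\ref{Q1} was conjectured in \cite[Conj.~1.7]{RSW} and checked there for $n\leq 6$. Brauner, Commins, Grinberg and Saliola \cite[\S2.1]{BCGS} record it as open. Section~\ref{sec:commute} proves it.

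\begin{thm}\label{thm:commute}
Let $\lambda\neq\mu$ be nontrivial partitions of $n$. Then $K_\lambda$ and $K_\mu$ commute if and only if $\lambda,\mu$ are both hooks or are both two-column partitions.
\end{thm}

Although the operators rarely commute, Section~\ref{sec:gap} shows that they all have the same second eigenspace. Write $\pos_x$ for the position of card $x$, and set
\[
\psi(a):=\frac{a(a-1)}{a+1},\qquad
\gamma_\lambda:=\frac{\psi(\lambda_1)+\cdots+\psi(\lambda_\ell)}{\psi(n)}.
\]

\begin{thm}\label{thm:gap}
For every partition $\lambda$ of $n\geq2$, the second largest eigenvalue of $K_\lambda$ is $\gamma_\lambda$. If $\lambda$ is nontrivial, its eigenspace is spanned by the functions $\pos_x-\frac{n+1}{2}$.
\end{thm}

For $\lambda=(n-1,1)$ this eigenvalue is known from work of Dieker and Saliola \cite{DS}. For the other hooks it was conjectured by Lafreni\`ere and proved in \cite{BCGS}. Both arguments rest on a computation of the whole spectrum.

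Our third result concerns Question~\ref{Q3}. Let $\tmix(\delta)$ be the first time at which the total variation distance from the uniform distribution is at most $\delta$. A sequence of chains has \emph{cutoff} at $t_n$ if $\tmix(\delta)\sim t_n$ for every $\delta\in(0,1)$. Set
\[
t_\lambda:=\frac{\log n}{\log(1/\gamma_\lambda)}.
\]

\begin{thm}\label{thm:mix}
Let $\lambda$ run through any sequence of nontrivial partitions with $n\to\infty$ and $t_\lambda\to\infty$. For every $\delta\in(0,1)$,
\[
\left(\frac12-o(1)\right)t_\lambda\ \leq\ \tmix(\delta)\ \leq\
\left(\frac12+\frac{\log\lambda_1}{4\log n}+o(1)\right)t_\lambda .
\]
\begin{itemize}
\item[(i)] If only $o(\ell)$ of the $\ell$ parts equal $1$, or if $\lambda_1=n^{o(1)}$, there is cutoff at $\frac12t_\lambda$.
\item[(ii)] If $\lambda$ is a hook, there is cutoff at $\frac34t_\lambda$.
\end{itemize}
\end{thm}

The hypothesis $t_\lambda\to\infty$ excludes only chains that mix in a bounded number of steps. Part (i) covers the two-column family, and almost all partitions of $n$; see Example~\ref{ex:table}. The case $\lambda=(n-1,1)$ of (ii) was conjectured by Diaconis and is due to Subag \cite{Subag} and Bernstein and Nestoridi \cite{BN}, who also found the second-order term. Arfaee and Wong \cite{AW} treated its $q$-analogue. The problem for general hooks is raised in \cite[\S1]{BCGS}.

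None of our proofs uses the known spectra. For Theorem~\ref{thm:commute} we test the operators against products of Lie brackets, in the spirit of Garsia and Reutenauer \cite{GR}. Theorem~\ref{thm:gap} follows an inductive scheme used for the interchange process in \cite{HJ,CLR}. For Theorem~\ref{thm:mix} we encode a deck by $n$ independent uniform variables and expand in Legendre polynomials, a device familiar from permutation pattern statistics \cite{EZ}. The main step is an operator inequality which bounds $K_\lambda$ by an operator acting on each card separately.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:commute} defines the operators and proves Theorem~\ref{thm:commute}.
\item Section~\ref{sec:gap} follows a single card and proves Theorem~\ref{thm:gap}.
\item Section~\ref{sec:prelim} sets up the continuous model and some general estimates.
\item Section~\ref{sec:mix} proves Theorem~\ref{thm:mix}, and says what remains open.
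\end{itemize}

\section{The operators, their images and the answer to Question~\ref{Q1}}
\label{sec:commute}

We show that outside the two families, one of $K_\lambda,K_\mu$ fails to preserve the image of the other.

\subsection{The operators $K_\lambda$}

A \emph{deck} is a word using each letter of $[n]:=\{1,\ldots,n\}$ once, read from top to bottom. We identify real functions on decks with linear combinations of words, and write $(\xi,f):=\sum_w\xi(w)f(w)$.

\begin{definition}
Let $X$ be a set partition of $[n]$. The \emph{piles} of a deck are its restrictions to the blocks of $X$, and the \emph{rank} of a card is its position within its pile. A function is \emph{$X$-measurable} if it depends only on the piles. Let $P_X$ be the orthogonal projection onto these functions, which averages over all interleavings of the piles. Then
\[
K_\lambda:=\E_X P_X,
\]
where $X$ is uniform among set partitions of \emph{type} $\lambda$, that is, with block sizes $\lambda_1,\ldots,\lambda_\ell$.
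\end{definition}

Thus $0\leq K_\lambda\leq1$, and $\im K_\lambda$ is the sum of the images of these $P_X$. The matrix $\nu_\lambda$ of \cite{RSW}, whose $(u,v)$-entry counts the $X$ of type $\lambda$ for which $u,v$ have the same piles, is a positive multiple of $K_\lambda$. Write $\rho\preceq\mu$ if a set partition of type $\rho$ refines one of type $\mu$. In that case $\im K_\rho\subseteq\im K_\mu$.

\subsection{Lie brackets and two-pile probabilities}

For a set of cards $B$, listed as $b_1,\ldots,b_p$, put
\[
[B]=[b_1,\ldots,b_p]:=[\cdots[[b_1,b_2],b_3],\ldots,b_p],
\]
where $[u,v]=uv-vu$. Let $h_{B,j}$ be the indicator that $b_j,\ldots,b_p$ occur in this order.

\begin{lemma}\label{lem:lie}
Let $\xi$ be a combination of decks which is a concatenation product having $[B]$ as a factor.
\begin{itemize}
\item[(a)] One has $P_X\xi=0$ unless $B$ lies within a block of $X$.
\item[(b)] The pointwise product $h_{B,j}\,\xi$ is obtained by replacing $[B]$ with $[b_1,\ldots,b_j]\,b_{j+1}\cdots b_p$.
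\end{itemize}
\end{lemma}

\begin{proof}
One has $P_X\xi=0$ exactly when $\xi$ vanishes after letters from different blocks are made to commute. If $b_i$ is the first letter outside the block of $b_1$, then $[b_1,\ldots,b_i]$ vanishes in this way, proving (a). In the expansion of $[B]$, each $b_i$ is placed to the left or to the right of all earlier letters. For $i>j$, the indicator selects the right, proving (b).
\end{proof}

Fix cards $x\neq y$, and let $\iota$ be the indicator that $x$ lies below $y$. Suppose $x$ has rank $r$ in a pile of size $a$, and $y$ has rank $s$ in another pile of size $b$. Denote the value of $P_X\iota$ by $q(r,s)$, and put $\Delta(s):=q(1,s)-2q(2,s)+q(3,s)$.

\begin{lemma}\label{lem:q}
If $a\geq2$, then $q(1,1)<q(2,1)$. If $a\geq3$ and $b\geq2$, then $\Delta(1)<\Delta(b)$. If moreover $b\leq a$, then $\Delta(1)<\Delta(2)$.
\end{lemma}

\begin{proof}
Let $N=\binom{a+b}{a}$. Counting interleavings with exactly $i$ cards of the first pile above $y$ gives
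\[
N\big(q(i+1,s)-q(i,s)\big)=\binom{s-1+i}{i}\binom{a-i+b-s}{a-i}.
\]
This proves the first claim, and yields
\[
N\Delta(1)=-\binom{a+b-3}{a-1},\quad N\Delta(b)=\binom b2,\quad
N\big(\Delta(1)-\Delta(2)\big)=\frac{b-2a}{a-1}\binom{a+b-4}{a-2}.\qedhere
\]
\end{proof}

\subsection{Images that are not preserved}

\begin{prop}\label{prop:image}
Let $\lambda,\mu$ be nontrivial. Then $K_\lambda$ does not preserve $\im K_\mu$ in any of these cases:
\begin{itemize}
\item[(A)] $\lambda_1>\mu_1$ and $\mu$ is not a hook;
\item[(B)] $\lambda_1>\mu_1$, $\mu$ is a hook and $\lambda$ is not;
\item[(C)] $3\leq\lambda_1\leq\mu_1$ and $\lambda\not\preceq\mu$.
\end{itemize}
\end{prop}

\begin{proof}
In each case we choose $\xi\perp\im K_\mu$ and a function $h$ with $h\iota\in\im K_\mu$. By Lemma~\ref{lem:lie}(a), $P_X\xi$ vanishes unless each bracketed set in $\xi$ lies within a block of $X$. Call such an $X$ of type $\lambda$ \emph{admissible}. Our $h$ will be $X$-measurable for every admissible $X$. Hence $(\xi,K_\lambda(h\iota))$ is a positive multiple of
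\begin{equation}\label{eq:test}
\sum_{X\text{ admissible}}(h\xi,P_X\iota).
\end{equation}
It suffices to show that no term of \eqref{eq:test} is positive and that some term is negative. Throughout, the set $B$ has first element $b_1=x$ and does not contain $y$, and $v$ is a word on the cards not otherwise used.

(A) Take $|B|=\mu_1+1$, $\xi=[B]\,yv$ and $h=h_{B,2}$. Lemma~\ref{lem:lie}(a) gives $\xi\perp\im K_\mu$. The function $h\iota$ depends only on the orders of $B\setminus\{x\}$ and $\{x,y\}$, so it lies in $\im K_\mu$. We have $h\xi=(xb_2-b_2x)\,b_3\cdots yv$. If $y$ shares a block with $B$, the term is zero, since $P_X\iota=\iota$ vanishes on both words. Otherwise it is $q(1,1)-q(2,1)<0$. The latter occurs because $\lambda\neq(n)$.

(B) Take $|B|=\max(\mu_1,3)\leq\lambda_1$, $\xi=[B](yv-vy)$ and $h=h_{B,3}$. If $Z$ has type $\mu$ and $B$ lies within a block of $Z$, then all other cards are singletons, so again $P_Z\xi=0$. Thus $\xi\perp\im K_\mu$. The function $h\iota$ depends on the order of two cards if $|B|=3$, and of $\mu_1$ cards otherwise, so it lies in $\im K_\mu$. In $[x,b_2,b_3]$, the words with $x$ in position $1,2,3$ have total coefficients $1,-2,1$. So the term is zero if $y$ shares a block with $B$, and is $\Delta(1)-\Delta(b)$ if $y$ lies in another block, of size $b$. This vanishes for $b=1$ and is negative for $b\geq2$. The latter occurs because $\lambda_2\geq2$.

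(C) Pass from $(\lambda_1,1,\ldots,1)\preceq\mu$ to $\lambda$ by growing the second part one unit at a time, then the third, and so on. Let
\[
\rho=(\lambda_1,\ldots,\lambda_{i-1},p,1,\ldots,1),\qquad i\geq2,\quad 2\leq p\leq\lambda_i,
\]
be the first partition reached with $\rho\not\preceq\mu$, and let $\rho^-\preceq\mu$ be its predecessor. Choose $Z$ of type $\rho$, with blocks $B,B',B_3,B_4,\ldots$, where $|B|=\lambda_1$, $|B'|=p$ and $B'$ has first element $y$. Put
\[
\xi=[B][B'][B_3][B_4]\cdots,\qquad h=h_{B,3}\,h_{B',2}\,h_{B_3,1}\,h_{B_4,1}\cdots.
\]
Then $\xi\perp\im K_\mu$ since $\rho\not\preceq\mu$. Move $y$ into $B$ and make $b_2$ a singleton. This turns $Z$ into a set partition of type $\rho^-$ for which $h\iota$ is measurable, so $h\iota\in\im K_\mu$. Admissible $X$ exist since $\rho\preceq\lambda$. Each has $B$ as an entire block, and has $y$ in a block of size $b$ with $2\leq b\leq\lambda_1$. Every term is therefore $\Delta(1)-\Delta(2)<0$.
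\end{proof}

\begin{example}
For $\lambda=(3,1)$ and $\mu=(2,2)$, take $\xi=1234-2134-3124+3214$. Here $h\iota$ is the indicator that $2$ is above $3$ and $4$ is above $1$, and $(\xi,K_\lambda(h\iota))=-\frac1{16}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
That the operators within each family commute is \cite[Thms.~1.1, 1.6]{RSW}. Conversely, commuting operators preserve each other's images. If $\lambda_1>\mu_1$, cases (A) and (B) force both partitions to be hooks, and likewise if $\mu_1>\lambda_1$. If $\lambda_1=\mu_1$, we may assume $\lambda\not\preceq\mu$, and case (C) forces $\lambda_1=\mu_1=2$.
\end{proof}

\section{Answering Question~\ref{Q2}}
\label{sec:gap}

From now on, inner products of functions are taken with respect to the uniform probability measure. We begin with the motion of one card; for hooks, compare \cite{RSW,UR}.

\begin{lemma}\label{lem:onecard}
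The operator $K_\lambda$ preserves the space of functions of $\pos_x$. Its eigenvalues there are
\[
\theta_d=\sum_{i=1}^\ell\frac{\lambda_i}{n}\prod_{j=1}^d\frac{(\lambda_i-j)(n+j)}{(\lambda_i+j)(n-j)},\qquad 0\leq d<n .
\]
One has $\theta_1=\gamma_\lambda$, with eigenfunction $\pos_x-\frac{n+1}2$. For $d\geq2$ one has $\theta_d\leq\theta_1$, strictly if $\lambda$ is nontrivial.
\end{lemma}

\begin{proof}
Suppose $x$ has position $k$ in a uniform deck, and rank $r$ in a random pile of size $a$. The map $\mathsf T_a\phi=\E[\E[\phi(k)\mid r]\mid k]$ satisfies $K_\lambda=\sum_i\frac{\lambda_i}{n}\mathsf T_{\lambda_i}$ on functions of $\pos_x$. The standard factorial moments of the negative hypergeometric and hypergeometric laws are
\[
\E\Big[\prod_{j=1}^d(k+j-1)\Bigm| r\Big]=\prod_{j=1}^d\frac{n+j}{a+j}(r+j-1),\qquad
\E\Big[\prod_{j=1}^d(r-j)\Bigm| k\Big]=\prod_{j=1}^d\frac{a-j}{n-j}(k-j).
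\]
So all the $\mathsf T_a$ are triangular on polynomials in $k$, which gives the eigenvalues. The linear eigenfunction is the one of mean zero. The factors $\frac{(a-j)(n+j)}{(a+j)(n-j)}$ lie in $[0,1]$ for $j\leq a$, vanish at $j=a$, and are less than $1$ if $a<n$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:onecard}, it suffices to consider $f\neq0$ orthogonal to all functions of the position of a single card. We show that $\langle f,K_\lambda f\rangle\leq\gamma_\lambda\|f\|^2$, strictly if $\lambda$ is nontrivial. There is no such $f$ when $n=2$, and we induct on $n$.

Let $f_x$ be the restriction of $f$ to decks with top card $x$. It is a function of mean zero on decks of $n-1$ cards. Conditioning on the top card as well as on the piles can only increase the norm, so
\[
\|P_Xf\|^2\leq\frac1n\sum_x\|P_{X-x}f_x\|^2 ,
\]
where $X-x$ is $X$ with $x$ deleted. With probability $\lambda_i/n$ the deletion lowers the part $\lambda_i$, and $X-x$ is uniform given its type. Put $\Psi=\sum_i\psi(\lambda_i)$. Induction gives
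\[
\frac{\langle f,K_\lambda f\rangle}{\|f\|^2}\leq\frac{1}{\psi(n-1)}\Big(\Psi-\frac1n\sum_i\lambda_i\big(\psi(\lambda_i)-\psi(\lambda_i-1)\big)\Big).
\]
Now $a(\psi(a)-\psi(a-1))=(1+\frac2a)\psi(a)\geq(1+\frac2n)\psi(a)$, strictly if $1<a<n$. The right side is therefore at most $(1-\frac{n+2}{n^2})\Psi/\psi(n-1)=\Psi/\psi(n)$, strictly for nontrivial $\lambda$.
\end{proof}

Since $\psi(a)=a-\frac{2a}{a+1}$, the gap can be written in two ways:
\[
1-\gamma_\lambda=\frac1n\sum_i\Big(1-\frac{\lambda_i-1}{n-1}\Big)\frac{2\lambda_i}{\lambda_i+1}
=\frac{n+1}{n(n-1)}\Big(\sum_i\frac{2\lambda_i}{\lambda_i+1}-\frac{2n}{n+1}\Big).
\]
Setting $g(\lambda):=\sum_{i\geq2}\frac{2\lambda_i}{\lambda_i+1}$, we obtain
\begin{equation}\label{eq:gap}
\frac{g(\lambda)}{n}\leq1-\gamma_\lambda\leq\frac{n+1}{n-1}\cdot\frac{g(\lambda)}n,
\qquad \ell-1\leq g(\lambda)\leq2(\ell-1).
\end{equation}

\section{Analytic preliminaries}
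\label{sec:prelim}

The chain $K_\lambda$ is a symmetric random walk on $\symm_n$. Its total variation distance $d(t)$ from uniformity therefore satisfies the standard bound \cite[Ch.~12]{LP}
\begin{equation}\label{eq:l2}
4d(t)^2\leq\tr K_\lambda^{2t}-1 .
\end{equation}
This section gathers the tools with which we estimate the trace.

\subsection{The continuous model}

Let $U_1,\ldots,U_n$ be independent and uniform on $[0,1]$. Listing the cards by increasing $U_x$ gives a uniform deck, so functions on decks form a subspace of $L^2([0,1]^n)$. Let $Q_B$ be conditional expectation given the relative order of $(U_x)_{x\in B}$ and the values $(U_y)_{y\notin B}$. For disjoint sets $B$ these projections act on different tensor factors. Extending $P_X$ and $K_\lambda$ by zero to all of $L^2([0,1]^n)$, we have
\[
P_X=\prod_{B\in X}Q_B .
\]
Write $P:=Q_{[n]}=K_{(n)}$, and let $E_S$ be conditional expectation given $(U_x)_{x\in S}$.

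Let $e_0=1,e_1,\ldots$ be the orthonormal Legendre polynomials on $[0,1]$. They satisfy $e_d^2\leq2d+1$ and $-(u(1-u)e_d')'=d(d+1)e_d$.

\begin{definition}
A \emph{state} is one of the basis vectors $\prod_xe_{d_x}(U_x)$. Fix a threshold $D\geq2$. In a given state, card $x$ is \emph{active} if $d_x\geq1$. An active card is \emph{low} if $d_x<D$, and \emph{high} otherwise. Let $\NN,\Nlo,\Nhi$ count the active, low and high cards. We regard any function of the state as a diagonal operator.
\end{definition}

We use one fact about sampling without replacement, due to Joag-Dev and Proschan \cite{JP}. Permute a list of real numbers uniformly at random, and let $f_1,f_2,\ldots$ be nonnegative nonincreasing functions of disjoint sets of entries. Then
\begin{equation}\label{eq:NA}
\E\prod_jf_j\leq\prod_j\E f_j .
\end{equation}
For instance, let $S$ be the union of the nonsingleton blocks of $X$, of size $n_*$. Then $P_X\leq E_S$. Also $n_*\leq3\gamma_\lambda n$, since $\psi(a)\geq a/3$ for $a\geq2$. Averaging over $X$ gives
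\begin{equation}\label{eq:erase}
K_\lambda\leq(n_*/n)^{\NN}\leq(3\gamma_\lambda)^{\NN}.
\end{equation}

For decks of bounded size, Theorem~\ref{thm:gap} supplies a diagonal bound. Set $\gamma_{(1)}:=1$.

\begin{lemma}\label{lem:small}
Fix $n_0$ and $\beta>0$, and let $D$ be large enough. For every partition $\lambda$ of $n\leq n_0$,
\[
K_\lambda\leq\begin{cases}1&\text{on the state with }\NN=0,\\ \gamma_\lambda+\beta&\text{on states with }\NN>0=\Nhi,\\ \beta&\text{on states with }\Nhi>0,\end{cases}
\]
where the right side is read as a single diagonal operator.
\end{lemma}

\begin{proof}
On the orthogonal complement of the constants, $K_\lambda$ has finite rank and norm at most $\gamma_\lambda$. Let $\Pi$ project this complement onto the states with $\Nhi=0$. Then $\|K_\lambda-\Pi K_\lambda\Pi\|\to0$ there as $D\to\infty$, so eventually $K_\lambda\leq\gamma_\lambda\Pi+\beta$.
\end{proof}

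\subsection{From operator inequalities to traces}

Suppose $0\leq K\leq\Gamma$ and $K=PKP$. Let $v_i$ be an orthonormal eigenbasis of $K$ on $\im P$, with eigenvalues $k_i$. Jensen's inequality shows that for convex nondecreasing $\Phi$,
\begin{equation}\label{eq:jensen}
\Phi(k_i)\leq\langle v_i,\Phi(\Gamma)v_i\rangle .
\end{equation}
In particular $\tr K^T\leq\tr(P\Gamma^T)$ for $T\geq1$.

\begin{lemma}\label{lem:trace}
For $\alpha,\beta>0$ and every partition $\lambda$ of $n$,
\[
\tr\big(K_\lambda\,\alpha^{\Nlo}\beta^{\Nhi}\big)\leq(1+D^2\alpha)^n\sum_{k\geq0}\frac{\big(n\beta\sqrt{\lambda_1+1}\big)^k}{\sqrt{k!}} .
\]
In particular, $\tr(P\,n^{-\Nhi})\leq e^{O(n)}$ for fixed $D$.
\end{lemma}

\begin{proof}
We first compute $\tr(PE_S)=n!\sum_w\|E_S1_w\|^2$, where $|S|=k$. Put $m=n-k$. Suppose the deck $w$ has $m_0,\ldots,m_k$ other cards in the gaps left by the cards of $S$. On the simplex where $(U_x)_{x\in S}$ is ordered as in $w$, one has $E_S1_w=\prod_js_j^{m_j}/m_j!$, with $s_j$ the spacings. Elsewhere it vanishes. By Dirichlet's integral,
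\[
\tr(PE_S)=\frac{n!\,k!\,m!}{(2m+k)!}\sum_{m_0+\cdots+m_k=m}\prod_j\binom{2m_j}{m_j}
=\frac{n!\,(k/2)!}{(n-k/2)!}\leq\sqrt{k!}\,(n+1)^{k/2}.
\]
Here the sum is the coefficient of $z^m$ in $(1-4z)^{-(k+1)/2}$, and the inequality uses log-convexity of the gamma function. Multiplying over blocks gives $\tr(P_XE_S)\leq\sqrt{k!}\,(\lambda_1+1)^{k/2}$.

Next, $\alpha^{\Nlo}\beta^{\Nhi}\leq(A+\beta)^{\otimes n}$, where $A$ has integral kernel $1+\alpha\sum_{1\leq d<D}e_d(u)e_d(v)$. This kernel is at most $1+D^2\alpha$ in absolute value. The image of $P_X$ has an orthonormal basis of nonnegative functions. Hence the term of $\tr(P_X(A+\beta)^{\otimes n})$ with factors $\beta$ on $S$ is at most $(1+D^2\alpha)^n\beta^{|S|}\tr(P_XE_S)$. Summing over $S$ proves the inequality. The last claim follows from $\sum_kz^k/\sqrt{k!}\leq\sqrt2e^{z^2}$.
\end{proof}

\subsection{A variance bound}

\begin{lemma}\label{lem:pairs}
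Let $n\geq4$, and let $(\omega_{xy})_{x\neq y}$ be a uniformly random relabeling of a fixed real symmetric array. Suppose that for some constants $c,c',\Lambda$,
\[
\sum_{x\neq y}(\omega_{xy}-c)^2\leq\Lambda,\qquad\sum_x\Big(\sum_{y\neq x}\omega_{xy}-c'\Big)^2\leq\Lambda .
\]
Then for any fixed vectors $Z_{xy}$ in a Hilbert space,
\[
\E\Big\|\sum_{x<y}(\omega_{xy}-\E\omega_{xy})Z_{xy}\Big\|^2\leq\frac{\Lambda}{n(n-3)}\sum_{x<y}\|Z_{xy}\|^2 .
\]
\end{lemma}

\begin{proof}
Functions on unordered pairs split into three inequivalent irreducible $\symm_n$-modules, of dimensions $1$, $n-1$ and $n(n-3)/2$. The components of $\omega$ in the last two have squared norms at most $\Lambda/(n-2)$ and $\Lambda/2$. By Schur's lemma, the covariance matrix of $\omega$ acts on each of these two by the squared norm divided by the dimension. It vanishes on the trivial module.
\end{proof}

\section{Answering Question~\ref{Q3}}
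\label{sec:mix}

We prove the lower bounds in Section~\ref{sec:lower}. Sections~\ref{sec:comparable} and~\ref{sec:general} bound $K_\lambda$ by a diagonal operator, in a way that is accurate when few cards are active. Section~\ref{sec:finish} controls the rest of the spectrum and completes the proof. We abbreviate $K=K_\lambda$ and $\gamma=\gamma_\lambda$.

\subsection{Lower bounds}\label{sec:lower}

The first bound uses a form of Wilson's method \cite{Wilson}.

\begin{prop}\label{prop:lower}
If $\lambda$ is nontrivial and $n\gamma^{2t}\to\infty$, then $d(t)\to1$.
\end{prop}

\begin{proof}
Start from $w_0=12\cdots n$. Let $c_x$ be the sign of $x-\frac{n+1}2$, and put
\[
F=\sum_xc_x(U_x-\tfrac12),\qquad\phi=PF,\qquad\Phi=P(F^2)\geq\phi^2 .
\]
Then $K\phi=\gamma\phi$, $\phi(w_0)\sim n/4$ and $\|\phi\|^2\leq n/12$. At any fixed deck,
\[
K\Phi=V_\lambda+\Var_X(P_XF)+\gamma^2\phi^2,\qquad\text{where }V_\lambda:=\E_X\big[P_X(F^2)-(P_XF)^2\big].
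\]

We have $P_XF=\sum_{x<y}\omega_{xy}Z_{xy}$ with $Z_{xy}=\frac12(c_x-c_y)\,\mathrm{sign}(\pos_x-\pos_y)$. Here $\omega_{xy}=1/(a+1)$ if $x,y$ share a block of size $a$, and $\omega_{xy}=0$ otherwise. Lemma~\ref{lem:pairs} applies with $c=0$, $c'=1$, $\Lambda=\ell$, so $\Var_X(P_XF)=O(\ell)$.

Expand $V_\lambda$ into conditional covariances of the $U_x$. The diagonal terms total at most $\ell$. Cards in different piles are conditionally independent. Cards of ranks $r<s$ in one pile of size $a$ have covariance $r(a+1-s)/((a+1)^2(a+2))$. If their positions are $i<j$, then given that they share this pile,
\[
\E[(r-1)(a-s)]=(a-2)(a-3)k_{ij},\qquad k_{ij}:=\frac{(i-1)(n-j)}{(n-2)(n-3)}\leq1 .
\]
Their averaged covariance is therefore
\[
\sum_{a=\lambda_1,\ldots,\lambda_\ell}\frac{ak_{ij}+O(1)}{n(n-1)}=\frac{k_{ij}}{n-1}+O(\ell/n^2).
\]
The main term does not depend on $\lambda$. Thus $V_\lambda=V_{(n)}+O(\ell)$, where $V_{(n)}=\Phi-\phi^2=O(n)$.

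With \eqref{eq:gap}, these estimates give $K\Phi\leq\gamma^2\Phi+Cn(1-\gamma^2)$ for an absolute constant $C$. Iterating, $K^t\Phi\leq\gamma^{2t}\phi^2+O(n)$. So at time $t$ the function $\phi$ has mean $\gamma^t\phi(w_0)\gg\sqrt n$ and variance $O(n)$. Under the uniform law it has mean zero and variance $O(n)$. Chebyshev's inequality finishes the proof.
\end{proof}

For hooks, about $\sqrt n$ eigenfunctions of each card decay at nearly the same rate, and we use them together.

\begin{prop}\label{prop:hook}
Let $\lambda=(a,1^{n-a})$ with $t_\lambda\to\infty$, and fix $\eps>0$. If $t\leq(\frac34-\eps)t_\lambda$, then $d(t)\to1$.
\end{prop}

\begin{proof}
Put $\alpha=a/n\geq\gamma=n^{-o(1)}$ and $J=\lfloor\sqrt a/\log n\rfloor=n^{1/2-o(1)}$. Let $V\subset\R^n$ consist of the vectors of sum zero. Let $\Pi$ project onto the span of the orthonormal vectors
\[
\phi_j(i)=\sqrt{2/n}\,\cos\big(\pi j(i-\tfrac12)/n\big),\qquad1\leq j\leq J,
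\]
so that $\Pi_{ii}\leq2J/n$. Let $\tau_t$ be the matrix by which $t$ steps permute the positions. Our statistic is $\Theta=\tr(\Pi\tau_t)$. For a uniform permutation it has mean zero and variance $J/(n-1)$.

On $V$ we have $\E\tau_1=\alpha\mathsf T_a$. By the proof of Lemma~\ref{lem:onecard}, the expected conditional variance of position given rank is
\[
\frac{n^2-1}{12}\Big(1-\frac{(a-1)(n+1)}{(a+1)(n-1)}\Big)=O\big(n^2(1-\alpha)/a\big).
\]
The function $\sqrt n\,\phi_j$ has Lipschitz constant $O(J/n)$, so $\phi_j^{\top}\mathsf T_a\phi_j\geq1-O((1-\alpha)/\log^2n)$. Since $t(1-\alpha)\leq\log n$, Jensen's inequality gives
\[
\E\Theta\geq\alpha^t\sum_j(\phi_j^{\top}\mathsf T_a\phi_j)^t\geq(1-o(1))J\alpha^t .
\]

Next, $\E\Theta^2=\tr\big((\Pi\otimes\Pi)\,\E[\tau_1\otimes\tau_1]^t\big)$. The module $V\otimes V$ is the sum of the four irreducibles indexed by $(n)$, $(n-1,1)$, $(n-2,2)$, $(n-2,1,1)$. Under relabeling of cards, the span of the states with $\NN\leq1$ contains only the first two. By \eqref{eq:erase}, $\E[\tau_1\otimes\tau_1]$ acts on the four summands by positive semidefinite matrices of norm at most $1,\alpha,\alpha^2,\alpha^2$.

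The trace of $\Pi\otimes\Pi$ compressed to the first summand is $J/(n-1)$. The first two summands together are spanned by the vectors $v_i\otimes v_i$, where $v_i$ is the projection to $V$ of the $i$th standard basis vector. Their Gram matrix is at least $1-2/n$. The trace compressed to their span is therefore at most $\frac n{n-2}\sum_i\Pi_{ii}^2=O(J^2/n)$. Hence
\[
\E\Theta^2\leq\frac J{n-1}+O(J^2\alpha^t/n)+J^2\alpha^{2t}.
\]
Since $\alpha^t\geq n^{-3/4+\eps}$, both variances of $\Theta$ are $o(J^2\alpha^{2t})$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Piles of comparable sizes}\label{sec:comparable}

Fix $\sigma\in\{1,\frac32\}$. The value $\frac32$ will be used when few parts equal $1$. Give a card the \emph{weight} $\wt(x)=0$, $1$ or $\sigma$ according as it is inactive, low or high, and put
\[
Y:=\sum_x\wt(x)=\Nlo+\sigma\Nhi .
\]
The next proposition is the heart of the upper bound. It exploits the fact that a pile is unchanged when all its coordinates are moved by the same increasing map.

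\begin{prop}\label{prop:core}
Given $\eps,\kappa>0$, there are $\eta>0$ and $n_0$ such that
\[
1-K_\lambda\geq(1-\eps)\,2(\ell-1)\min(Y/n,\eta)
\]
whenever $n\geq n_0$, $\lambda_\ell\geq\kappa n$ and $D\geq2$.
\end{prop}

\begin{proof}
Assume $\ell\geq2$ and $\eps<1/3$. We prove the bound with $3\eps$ in place of $\eps$.

\smallskip\noindent\emph{Step 1: a one-card operator.}
Put $p(u)=u(1-u)$ and $\chi=p/(p+\eps_0)$, where $\eps_0=\eps/100$. Define $L\phi=-(p\chi\phi')'$ on $C_c^\infty(0,1)$. The solution $\int du/(p\chi)$ of $L\phi=0$ is not square integrable near either endpoint. By Weyl's limit-point criterion, $L$ is essentially self-adjoint. Hence so is $\LL:=\sum_xL_x$ on $C_c^\infty((0,1)^n)$, where $L_x$ acts on $U_x$; see \cite[Chs.~4, 9]{Teschl}. We use the same letters for the closures.

Let $f=\sum_{d\geq1}f_de_d$ and $G(u)=\int_0^uf$. Then $\int G^2/p=\sum_df_d^2/(d(d+1))$, and Hardy's inequality gives $\int G^2/p^2\leq16\|f\|^2$. Since $\langle\phi,f\rangle=-\int\phi'G$,
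\[
\langle\phi,L\phi\rangle\geq2\langle\phi,f\rangle-\int\frac{G^2}{p\chi}
\geq2\langle\phi,f\rangle-\sum_{d\geq1}\Big(\frac1{d(d+1)}+16\eps_0\Big)f_d^2 .
\]
Optimize over $f$. It follows that $L$ dominates the diagonal operator equal to $0$ on $e_0$, to $2(1-\eps)$ on $e_1$, and to $3$ on the other $e_d$. Consequently
\begin{equation}\label{eq:LY}
\langle\phi,L\phi\rangle\geq\Var\phi,\qquad\LL\geq2(1-\eps)Y .
\end{equation}

\smallskip\noindent\emph{Step 2: vectors killed by $P_X$.}
Let $\Sigma(u,v)=\min(u,v)-uv$. For $F\in C_c^\infty((0,1)^n)$, put
\[
M_{yx}F:=-\partial_y\big(\Sigma(U_x,U_y)\chi(U_x)\partial_xF\big),\qquad\text{so that }M_{xx}=L_x .
\]
Fix $x\in B$, and consider the vector field on $[0,1]^B$ with components $\Sigma(U_x,U_y)\chi(U_x)\partial_xF$, for $y\in B$. It is smooth on each simplex where the order of $B$ is constant. It is also tangent to the facets, since its $y$ and $y'$ components agree when $U_y=U_{y'}$. The divergence theorem gives $Q_B\sum_{y\in B}M_{yx}F=0$.

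Let $\omega_{xy}=1/|B|$ if $x,y$ lie in the same block $B$ of $X$, allowing $x=y$, and let $\omega_{xy}=0$ otherwise. Then $\E\omega_{xx}=\ell/n$, and $\E\omega_{xy}=\bar\omega:=\frac{n-\ell}{n(n-1)}$ for $x\neq y$. Put
\[
H_X:=\sum_{x,y}(\omega_{xy}-\bar\omega)M_{yx}F .
\]
Applying the previous paragraph to the blocks of $X$ and to $[n]$ gives $P_XH_X=0$. Also $\E H_X=\frac{\ell-1}{n-1}\LL F$. For every $f\in L^2([0,1]^n)$, therefore,
\begin{equation}\label{eq:dual}
\langle f,(1-K)f\rangle=\E\|f-P_Xf\|^2\geq2\,\frac{\ell-1}{n-1}\langle f,\LL F\rangle-\E\|H_X\|^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the norm of $H_X$.}
The $L_x$ commute and are nonnegative, and $0\leq\omega_{xx}-\bar\omega\leq1/(\kappa n)$. So the terms with $x=y$ sum to a vector of norm at most $\|\LL F\|/(\kappa n)$. The matrix $(\omega_{xy}-\frac1n)$ is a projection of rank $\ell-1$. Thus Lemma~\ref{lem:pairs} applies to the other terms, with $c=\frac1n$, $c'=1-\frac1n$, $\Lambda=\ell-1$ and $Z_{xy}=M_{yx}F+M_{xy}F$.

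It remains to estimate $\sum\|Z_{xy}\|^2$. The function $\zeta(u,v):=\partial_v\Sigma=1_{v<u}-u$ satisfies
\[
\int\zeta(u,v)^2\,dv=p(u),\qquad\zeta(u,v)\zeta(v,u)=-\Sigma(u,v)=-\int\zeta(u,s)\zeta(v,s)\,ds
\]
almost everywhere. Let $I_y$ integrate out $U_y$. For $x\neq y$, split $M_{yx}F=R_{yx}+R'_{yx}$, where
\[
R_{yx}=-\zeta(U_x,U_y)\chi(U_x)\partial_xI_yF,\qquad R'_{yx}=M_{yx}(1-I_y)F .
\]
Put $A_{x,s}=I_x\big(\zeta(U_x,s)\chi(U_x)\partial_xF\big)$. The identities for $\zeta$ give
\[
\|R_{yx}\|^2\leq\langle F,L_xF\rangle,\qquad
\langle R_{yx},R_{xy}\rangle=-\int\langle A_{x,s},A_{y,s}\rangle\,ds,\qquad
\int\|A_{x,s}\|^2ds\leq\langle F,L_xF\rangle .
\]
Since $-\sum_{x\neq y}\langle A_{x,s},A_{y,s}\rangle\leq\sum_x\|A_{x,s}\|^2$, we get
\[
\sum_{x<y}\|R_{yx}+R_{xy}\|^2\leq n\langle F,\LL F\rangle .
\]
For the remainder, use $|\zeta|\leq1$, $\chi^2\leq p\chi/\eps_0$, $\Sigma(u,v)^2\leq p(v)\chi(v)$, and the first inequality of \eqref{eq:LY} in the variable $U_y$. These give $\|R'_{yx}\|^2\leq\frac4{\eps_0}\langle F,L_xL_yF\rangle$, and so $\sum_{x\neq y}\|R'_{yx}\|^2\leq\frac4{\eps_0}\|\LL F\|^2$. Recall that $\ell\leq1/\kappa$. For large $n$ and some $C_1=C_1(\eps,\kappa)$, we conclude that
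\[
\E\|H_X\|^2\leq\frac{\ell-1}{n-1}\Big((1+\eps)\langle F,\LL F\rangle+\frac{C_1}{n}\|\LL F\|^2\Big).
\]

\smallskip\noindent\emph{Step 4: the choice of $F$.}
Insert this estimate in \eqref{eq:dual}. By Step 1, the resulting inequality extends to all $F$ in the domain of $\LL$. Taking $F=(1+\eps+C_1\LL/n)^{-1}f$ gives
\[
1-K\geq(\ell-1)\frac{\LL/n}{1+\eps+C_1\LL/n}\geq(\ell-1)\frac{2(1-\eps)Y/n}{1+\eps+2C_1Y/n}.
\]
The second inequality uses \eqref{eq:LY} and the operator monotonicity of $z\mapsto z/(1+\eps+C_1z)$. Now take $\eta=\eps/(2C_1)$.
\end{proof}

\subsection{Piles of arbitrary sizes}\label{sec:general}

To combine bounds from different parts of the deck, we replace $\min(Y/n,\eta)$ by a quantity that behaves well under sampling.

\begin{definition}
For a set $S$ of $m\geq2$ cards and $C\geq1$, let
\[
W_C^S:=\max\Big\{\frac1m\sum_{x\in S}z_x-\frac{C}{m(m-1)}\sum_{x\neq y\in S}z_xz_y\ :\ 0\leq z_x\leq\wt(x)\Big\},\qquad W_C:=W_C^{[n]}.
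\]
Also put $g_\sigma(\lambda):=\sum_{i\geq2}\min\big(\frac{2\lambda_i}{\lambda_i+1},\frac{\lambda_i}\sigma\big)$.
\end{definition}

Thus $g_1=g$, and $g_{3/2}$ differs from $g$ only in the contribution of parts equal to $1$. The function $W_C$ is nondecreasing in the weights, so it can only decrease when $C$ or $D$ grows. If $S$ is a uniform $m$-subset, restricting an optimal $z$ to $S$ shows that
\begin{equation}\label{eq:sample}
\E\,W_C^S\geq W_C .
\end{equation}
Furthermore, with $\eta_C:=\max(1/C,\max_x\wt(x)/n)$, one has for $0<\eps<1$
\begin{equation}\label{eq:W}
(1-\eps)\min(Y/n,\eps/C)\leq W_C\leq\min(Y/n,\eta_C).
\end{equation}
Indeed, if $z$ has mean $\bar z$, the mean of $z_xz_y$ over $x\neq y$ lies between $\bar z(\bar z-\eta_C)$ and $\bar z^2$. Taking $z$ proportional to $\wt$ gives the lower bound. For the upper bound, note that $\bar z-C\bar z(\bar z-\eta_C)\leq\eta_C$ when $\bar z\geq\eta_C$.

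\begin{lemma}\label{lem:few}
Given $\ell$ and $\eps>0$, there are $C,D$ such that
\[
1-K_\lambda\geq(1-\eps)g_\sigma(\lambda)W_C
\]
for every $n\geq2$ and every partition $\lambda$ of $n$ with $\ell$ parts.
\end{lemma}

\begin{proof}
The case $\ell=1$ is trivial, so let $\ell\geq2$ and $\eps<1$. Suppose first that $\lambda_\ell\geq\kappa n$ for some fixed $\kappa>0$. If $n$ and $C$ are large, the claim follows from Proposition~\ref{prop:core} and \eqref{eq:W}. For the finitely many remaining $n$, take $C\geq n$, so that $W_C\leq\max_x\wt(x)/n$. The claim then follows from Lemma~\ref{lem:small} with $\beta$ small, since $g_\sigma(\lambda)/n\leq1-\gamma_\lambda$ and $\sigma g_\sigma(\lambda)/n\leq1$.

In general we induct on $\ell$. Put $R=\lceil1/\eps\rceil$ and $\kappa=\eps/(6\ell)\leq1/R$. We may assume $b:=\lambda_\ell<\kappa n$. Let $\mu$ be $\lambda$ with its last part removed. Choose $C\geq2\ell/\eps$ and $D$ which work for all partitions with $\ell-1$ parts and, by the first paragraph, for all partitions $(b^R)$.

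Let $B$ be a uniform $b$-subset, and put $h_B=(1-\eps)g_\sigma(\mu)W_C^{[n]\setminus B}$. This operator commutes with $Q_B$, and $h_B\leq2\ell\max(1/C,3/n)\leq\eps$ by \eqref{eq:W}. Hence
\[
1-K_\lambda\geq\E\big[1-Q_B(1-h_B)\big]\geq(1-\eps)\,\E[1-Q_B]+\E\,h_B .
\]
By \eqref{eq:sample}, $\E h_B\geq(1-\eps)g_\sigma(\mu)W_C$. Since $Rb\leq n$, we can choose $R$ disjoint random $b$-subsets $B_1,\ldots,B_R$. Their projections commute, so the bound for $(b^R)$ and \eqref{eq:sample} give
\[
R\,\E[1-Q_B]\geq\E\Big[1-\prod_jQ_{B_j}\Big]\geq(1-\eps)(R-1)\big(g_\sigma(\lambda)-g_\sigma(\mu)\big)W_C .
\]
Together these yield $1-K_\lambda\geq(1-\eps)^3g_\sigma(\lambda)W_C$, which suffices as $\eps$ is arbitrary.
\end{proof}

\begin{thm}\label{thm:operator}
For each $\eps>0$ there are $\eta>0$ and $D$ such that, for every $n$ and every partition $\lambda$ of $n$,
\[
K_\lambda\leq\exp\big(-(1-\eps)\,g_\sigma(\lambda)\min(Y/n,\eta)\big).
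\]
In particular, $K_\lambda\leq\exp(-c_0(\ell-1)\NN/n)$ for an absolute constant $c_0>0$.
\end{thm}

\begin{proof}
Assume $\ell\geq2$ and $\eps<1$, and let $R=\lceil3/\eps\rceil$. Divide the parts into consecutive groups $\lambda^1,\lambda^2,\ldots$, each having between $R$ and $2R$ parts, or use a single group if $\ell<R$. Since $g_\sigma(\lambda)\geq\frac23(\ell-1)$,
\[
\sum_jg_\sigma(\lambda^j)\geq g_\sigma(\lambda)-2(\ell-1)/R\geq(1-\eps)g_\sigma(\lambda).
\]
Choose $C,D$ for which Lemma~\ref{lem:few} holds with up to $2R$ parts. Let $S_j$ be the random set of cards assigned to the $j$th group. Given these sets, the average of $P_X$ is the tensor product of the $K_{\lambda^j}$. So
\[
K_\lambda\leq\E\prod_j\big(1-(1-\eps)g_\sigma(\lambda^j)W_C^{S_j}\big)\leq\exp\big(-(1-\eps)^2g_\sigma(\lambda)W_C\big).
\]
The second inequality is \eqref{eq:NA} and \eqref{eq:sample}, applied in each state. The factors are nonnegative because they dominate the $K_{\lambda^j}$. Now use \eqref{eq:W} and rename $\eps$. The last claim follows on taking $\sigma=1$, since $\NN\leq n$.
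\end{proof}

\subsection{The upper bounds}\label{sec:finish}

We now consider a sequence as in Theorem~\ref{thm:mix}. We allow $\sigma=\frac32$ only if $o(\ell)$ parts equal $1$. By \eqref{eq:gap}, this ensures that $g_\sigma(\lambda)/n\sim1-\gamma$.

\begin{lemma}\label{lem:dilute}
Suppose $\gamma$ has a positive limit. For each $\eps>0$ there are $\eta>0$ and $D$ such that $K\leq\gamma^{(1-\eps)\min(Y,\eta n)}$ for large $n$.
\end{lemma}

\begin{proof}
If $\gamma\to1$, this follows from Theorem~\ref{thm:operator}. Otherwise fix a large $A$. Gather the parts smaller than $A$ into groups $\lambda^j$ of total sizes between $A$ and $2A$, leaving parts of total size less than $A$ over. Bound $Q_B$ by $1$ for every ungrouped block. To each group apply Lemma~\ref{lem:small} with $\beta=1/(2A)$. Note that $\gamma_{\lambda^j}+\beta\leq1$ by \eqref{eq:gap}.

This bounds $K$ by a diagonal operator, whose entries we estimate. Picture $n$ slots, each belonging to a group or to none. In a given state, select $\min(\NN,\lceil\eta n\rceil)$ active cards, and place them one at a time into uniformly random empty slots. If a card is the first to enter group $j$, charge it $\gamma_{\lambda^j}+\beta$ if it is low and $\beta$ if it is high. Otherwise charge it $1$. The diagonal entry is at most the expected product of the charges.

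Consider the first card placed. Since $m\leq\frac{A+1}{A-1}\psi(m)$ for $m\geq A$, its expected charge is at most $\gamma+O(1/A)$ if it is low. The parts smaller than $A$ have total size at least $\sigma(g_\sigma(\lambda)-2n/A)$. So if it is high, its expected charge is at most
\[
1-\sigma(1-\gamma)+O(1/A)\leq\gamma^\sigma+O(1/A)
\]
for large $n$. For later cards the conditional expected charge changes by $O(A\eta)$, as only $O(A\eta n)$ slots are affected by earlier placements. Take $A$ large and then $\eta$ small. Every conditional expected charge is then at most $\gamma^{(1-\eps)\wt(x)}$. The selected cards have total weight at least $\min(Y,\eta n)$, which proves the lemma.
\end{proof}

The bound in Lemma~\ref{lem:dilute} stops improving at $Y=\eta n$. The following coarse estimate makes up for this.

\begin{lemma}\label{lem:dense}
Suppose $\gamma$ has a positive limit. If $\eps>0$ and $T=\lceil(1+\eps)t_\lambda\rceil$, then $\tr K^T\leq n^{o(n)}$.
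\end{lemma}

\begin{proof}
Pass to a subsequence along which, for each integer $A$, the fraction of $\lambda_2,\ldots,\lambda_\ell$ exceeding $A$ converges. There are two cases.

\smallskip\noindent\emph{Case 1: these limits tend to zero as $A\to\infty$.}
Fix a small $\beta>0$, and choose $A$ so that the fraction is eventually at most $\beta$. The parts $\lambda_i\leq A$ with $i\geq2$ have total size $s\geq(1-2\beta)g(\lambda)$. For large $D$, Lemma~\ref{lem:small} bounds $Q_B$ by $(1+\beta)\beta^{k}$ when $|B|\leq A$, where $k$ counts the high cards in $B$. By \eqref{eq:NA} and \eqref{eq:gap},
\[
K\leq(1+\beta)^\ell\big(1-(1-\beta)s/n\big)^{\Nhi}\leq(1+\beta)^\ell\,\gamma^{(1-O(\beta))\Nhi}.
\]
Since $\ell T=O(n\log n)$, for small $\beta$ we get from \eqref{eq:jensen} and Lemma~\ref{lem:trace}
\[
\tr K^T\leq n^{O(\beta n)}\tr(P\,n^{-\Nhi})\leq n^{O(\beta n)}e^{O(n)}.
\]
The constant in $O(\beta n)$ does not depend on $\beta$, so the claim follows.

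\smallskip\noindent\emph{Case 2: the limits all exceed some $c>0$.}
Then there is a sequence $A_n\to\infty$ such that the number $r$ of parts exceeding $A_n$ satisfies $r-1\geq c(\ell-1)$. In particular $\ell=o(n)$, and $t_\lambda\geq n\log n/(3(\ell-1))$ for large $n$.

Fix a large $m$, cut the positions into $m$ nearly equal intervals, and let $S_1,\ldots,S_m$ be the sets of cards in them. Conditioning on these sets as well as on the piles can only increase $P_X$. The enlarged projection splits as a direct sum over the at most $m^n$ values of $(S_1,\ldots,S_m)$. On each summand it conditions on the orders of the sets $B\cap S_j$, for $B\in X$. Fix one value, and let $X'$ be the set partition into these intersections. Then for every $T'\geq1$,
\[
\tr K^{T'}\leq m^n\tr(K')^{T'},\qquad\text{where }K':=\E_XP_{X'} .
\]

Let $q$ be the probability that some $S_j$ meets at most $r/2$ blocks of $X$. That $S_j$ must miss at least $r/2$ blocks of size exceeding $A_n$, so
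\[
q\leq m\,2^r\exp(-A_nr/(4m)).
\]
Outside this event each $S_j$ meets at least $1+c(\ell-1)/2$ blocks. Given their types, the restrictions of $X$ to the $S_j$ are independent and uniform. The last claim of Theorem~\ref{thm:operator}, applied to each $S_j$, gives
\[
K'\leq\alpha^{\NN}+q,\qquad\alpha:=\exp\big(-c_0c\,m(\ell-1)/(4n)\big).
\]
Let $T'$ be the least integer with $\alpha^{T'}\leq1/n$. Then $T'\leq T$ if $m$ is large, $T'=O(n\log n/m)$, and $n!\,q^{T'}\leq1$ for large $n$ because $A_n\to\infty$. Hence
\[
\tr K^T\leq m^n2^{T'}\big(\tr(P\,n^{-\NN})+n!\,q^{T'}\big)\leq n^{O(n/m)}
\]
for large $n$, with a constant independent of $m$. As $m$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
The lower bounds are Propositions~\ref{prop:lower} and~\ref{prop:hook}. For the general upper bound take $\sigma=1$ and $\kappa=1+\frac{\log\lambda_1}{2\log n}$. When $o(\ell)$ parts equal $1$, take instead $\sigma=\frac32$ and $\kappa=1$. Fix $0<\eps<1/3$, and let $T$ be the least odd integer with $T\geq(1+3\eps)\kappa t_\lambda$. By \eqref{eq:l2}, all the upper bounds follow once we show that $\tr K^{T+1}\leq1+o(1)$. We may pass to a subsequence along which $\gamma$ converges.

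Put $\Gamma=\gamma^{(1-\eps)Y}$. If the limit of $\gamma$ is positive, Lemma~\ref{lem:dilute} gives $K\leq\max(\Gamma,\theta)$ with $\theta=\gamma^{(1-\eps)\eta n}$. If the limit is zero, then almost all parts equal $1$, so $\sigma=1$, and \eqref{eq:erase} gives the same inequality with $\theta=0$.

Apply \eqref{eq:jensen} with $\Phi(z)=\max(z^T-\theta^T,0)$. Writing $T_0=\lceil(1+\eps)t_\lambda\rceil$, we obtain
\[
k_i^T\leq\langle v_i,\Gamma^Tv_i\rangle+\min(k_i,\theta)^T\leq\langle v_i,\Gamma^Tv_i\rangle+\theta^{T-T_0}k_i^{T_0}.
\]
Multiply by $k_i\leq1$ and sum over $i$ to get
\[
\tr K^{T+1}\leq\tr(K\Gamma^T)+\theta^{T-T_0}\tr K^{T_0}.
\]
The last term is zero if $\theta=0$. Otherwise Lemma~\ref{lem:dense} bounds it by $n^{-\eps(1-\eps)\eta n+o(n)}=o(1)$, since $T-T_0\geq\eps t_\lambda$ for large $n$.

Finally, $\Gamma^T=\alpha^{\Nlo}(\alpha^\sigma)^{\Nhi}$ with $\alpha=\gamma^{(1-\eps)T}\leq n^{-(1+\eps)\kappa}$. For either choice of $(\sigma,\kappa)$, both $n\alpha$ and $n\alpha^\sigma\sqrt{\lambda_1+1}$ tend to zero. Lemma~\ref{lem:trace} now gives $\tr(K\Gamma^T)\leq1+o(1)$.
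\end{proof}

\begin{example}\label{ex:table}
The table lists some cutoff times given by Theorem~\ref{thm:mix} and \eqref{eq:gap}.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}\hline
$\lambda$ & range & cutoff time\\ \hline\hline
$(n-k,1^k)$ & $1\leq k=o(n)$ & $\frac{3}{4k}\,n\log n$\\ \hline
$(n-k,1^k)$ & $k\sim cn$, $0<c<1$ & $\frac34\log n\big/\log\frac1{1-c}$\\ \hline
$(2^k,1^{n-2k})$ & $k\sim cn$, $0<c\leq\frac12$ & $\frac12\log n\big/\log\frac3{2c}$\\ \hline
$(n-b,b)$ & $2\leq b\leq n/2$ & $\frac{b+1}{4b}\,n\log n$\\ \hline
$(b^{n/b})$ & $b\geq2$ fixed & $\frac12\log n\big/\log\frac{b+1}{b-1}$\\ \hline
a uniformly random partition & with probability $1-o(1)$ & $\pi\sqrt{n/24}$\\ \hline
\end{tabular}
\end{center}
The case $b=n/2$ of the fourth row is an inverse riffle shuffle followed by a riffle shuffle, both with an even cut. The last row uses two classical facts \cite{EL,Fristedt}. In probability, a random partition has $\ell\sim\frac{\sqrt{6n}}{2\pi}\log n$ parts, and $O(\sqrt n)$ parts of any fixed size.
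\end{example}

\begin{remark}
Two problems remain open. First, \cite[Conj.~1.7]{RSW} has a second assertion, that $\nu_\lambda$ has an irrational eigenvalue for every $\lambda$ outside the two families. We do not prove this. Second, for sequences not covered by (i) or (ii), Theorem~\ref{thm:mix} places the mixing time between $\frac12t_\lambda$ and $\frac34t_\lambda$ without proving cutoff. We expect cutoff to hold there too, at
\[
\max_{d\geq1}\frac{\log(nd)}{2\log(1/\theta_d)},
\]
where the $\theta_d$ are the one-card eigenvalues of Lemma~\ref{lem:onecard}.
\end{remark}

\end{document}
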